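\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setenumerate{label=(\alph*)}

\newcommand{\HLM}{\mathcal{H}_L}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
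\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}

\title{Finite homological Lagrangian monodromy for all monotone tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we determine the finite groups that occur inside the homological Lagrangian monodromy group of a monotone Lagrangian $n$-torus. They are the finite subgroups of $\GL(n-1,\ZZ)$ and the subgroups of products $S_{n_1}\times\dots\times S_{n_k}$ with $\sum(n_j-1)=n$. This proves a conjecture of Augustynowicz, Smith and Wornbard, who verified it for $n\le 6$. Floer cohomology over $\ZZ$ relates the monodromy representation to a direct summand of a permutation lattice, and we analyse such summands using the classification of finite simple groups.
\end{abstract}

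\maketitle

\section{Introduction}

\subsection{Homological Lagrangian monodromy}

Let $L$ be a Lagrangian submanifold of a symplectic manifold $X$. A Hamiltonian diffeomorphism of $X$ that maps $L$ onto itself induces an automorphism of $H_*(L)$, and these automorphisms form the \emph{homological Lagrangian monodromy group} $\HLM$. When $L$ is an $n$-torus we regard $\HLM$ as a subgroup of $\GL(H_1(L))\cong\GL(n,\ZZ)$. Every element of the latter group is induced by a diffeomorphism of $L$, so restrictions on $\HLM$ express symplectic rigidity. Earlier work includes the following.
\begin{itemize}
\item Chekanov \cite[Theorem 4.5]{Chekanov} computed the monodromy of product tori and of his exotic tori in $\CC^n$. Yau \cite{Yau} studied $\HLM$ for monotone tori in $\CC^2$.
\item Hu--Lalonde--Leclercq \cite{HLL} showed that the action on mod $2$ homology is trivial for weakly exact $L$. Porcelli \cite{Porcelli} treated generalised homology theories.
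\item Ono \cite{Ono} computed $\HLM$ for the product of equators in $S^2\times S^2$, using Floer cohomology with local systems.
\item Augustynowicz--Smith--Wornbard \cite{ASW} developed Floer-theoretic constraints for general monotone tori, and showed that $\HLM$ is a product of symmetric groups for monotone toric fibres.
\item Brendel \cite{Brendel} studied non-monotone toric fibres, and Brendel--Chass\'e--Leclercq \cite{BCL} combined monodromy with Lagrangian flux.
\end{itemize}
The following classification is proposed in \cite{ASW}.

\begin{conj}[{\cite[Conjecture 5]{ASW}}]
If $L$ is a monotone Lagrangian $n$-torus and $G=\HLM$ is finite, then at least one of the following holds.
\begin{enumerate}
\item $G$ embeds in $\GL(n-1,\ZZ)$.
\item $G$ embeds in $S_{n_1}\times\dots\times S_{n_k}$ for some integers $n_j\ge2$ with $\sum(n_j-1)=n$.
\end{enumerate}
\end{conj}

It is proved there for toric fibres, for $n\le3$ by hand, and for $n\le 6$ by computer enumeration of the finite subgroups of $\GL(n,\ZZ)$. We know of no other case in the literature. The purpose of this paper is to prove it in general.

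\begin{remark}
We keep the standing assumptions of \cite{ASW}. In particular, $X$ is compact or holomorphic curves in it cannot escape to infinity, and $L$ carries its standard spin structure. (Co)homology has integer coefficients by default.
\end{remark}

\subsection{Main results}

Our first result covers all finite subgroups of $\HLM$, even when $\HLM$ itself is infinite. In this generality the two alternatives are also sufficient.

\begin{mainthm}\label{thm1}
Let $G$ be a finite group and $n\ge1$. Then $G$ embeds in $\HLM$ for some monotone Lagrangian $n$-torus $L$ if and only if it satisfies \textup{(a)} or \textup{(b)} above. In particular, the conjecture holds in every dimension.
\end{mainthm}

Write $r(G)$ for the least dimension of a faithful $\QQ G$-module, and call a faithful module of this dimension \emph{minimal}.

\begin{example}
By Theorem \ref{thm1}, the least $n$ in which $G\ne1$ occurs is $r(G)$ if (b) holds with $n=r(G)$, and is $r(G)+1$ otherwise. Thus $S_m$ first occurs for $n=m-1$, the Weyl group of $E_8$ for $n=9$, and the Monster for $n=196884$.
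\end{example}

The proof has a symplectic part and an algebraic part, linked by the following notions. The first is standard in the study of algebraic tori \cite{CTS}.

\begin{definition}
A $\ZZ G$-lattice is \emph{invertible} if it is a direct summand of a permutation lattice. A $\QQ G$-module $V$ is \emph{admissible} if $V\oplus\QQ^k\cong E\otimes\QQ$ for some invertible lattice $E$ and some $k\ge0$, where $G$ acts trivially on $\QQ^k$.
\end{definition}

\begin{mainthm}\label{thm2}
Let $L$ be a monotone Lagrangian torus and let $G\subset\HLM$ be a finite subgroup fixing no non-zero element of $H_1(L)$. Then there is an exact sequence of $\ZZ G$-lattices
\[
0\to H^1(L)\to E\to\ZZ^k\to0
\]
with $E$ invertible and $\ZZ^k$ trivial. In particular, $H^1(L;\QQ)$ is admissible.
\end{mainthm}

For the Clifford torus in a product of projective spaces one can take $E=H^2(X,L)$, with the toric divisors as a permutation basis. Theorem \ref{thm2} gives a substitute for this lattice when there is no toric structure.

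\begin{mainthm}\label{thm3}
Let $G$ be a finite group and let $V$ be a minimal admissible $\QQ G$-module, with irreducible summands $V_1,\dots,V_k$. Then for each $j$ the image of $G$ in $\GL(V_j)$ embeds in the symmetric group of degree $\dim V_j+1$.
\end{mainthm}

To deduce Theorem \ref{thm1}, let $G\subset\HLM$ be finite. If $r(G)<n$ then (a) holds, since every $\QQ G$-module contains an invariant lattice. Otherwise $H^1(L;\QQ)$ is minimal, so $G$ fixes no non-zero vector in it or in its dual. Theorems \ref{thm2} and \ref{thm3} then give (b), with $n_j=\dim V_j+1$.

The converse comes from known examples. The monotone toric fibre in $\prod\CC\PP^{n_j-1}$ has $\HLM=\prod S_{n_j}$ \cite[Theorem 2]{ASW}. For the Chekanov torus in $\CC^n$ obtained by suspending a circle $n-1$ times, $\HLM$ is the stabiliser of the Maslov class and of one class of Maslov index $2$ (see \cite[Theorem 4.5]{Chekanov} and \cite[Section 1.1]{ASW}). This stabiliser is $\GL(n-1,\ZZ)$.

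\begin{remark}
Theorem \ref{thm3} depends on the classification of finite simple groups and on published character tables, but needs no new computer calculation. Its main device is that the normaliser of a $p$-subgroup permutes the orbit types in a permutation basis. This lets us sharpen, for admissible modules, the degree bounds that Landazuri and Seitz \cite{LS} obtained from extraspecial subgroups.
\end{remark}

Like the conjecture, Theorem \ref{thm1} concerns abstract groups. It does not say which of them equal $\HLM$, and it leaves the following open.

\begin{question}
If $\HLM$ is finite and fixes no non-zero class, is its action on $H_1(L)$ conjugate to a subgroup of the monodromy of the Clifford torus in a product of projective spaces?
\end{question}

\subsection{Structure of the paper}

Section \ref{secFloer} contains all of the symplectic topology and proves Theorem \ref{thm2}. Section \ref{secGeneral} reduces Theorem \ref{thm3} to almost simple groups, and Section \ref{secFurther} collects the tools for that case. We apply them to groups of Lie type in Section \ref{secLie} and to alternating and sporadic groups in Section \ref{secSporadic}.

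\section{Floer theory and permutation lattices}\label{secFloer}

\subsection{Floer theory of monotone tori}

Put $\Lambda=H_1(L)$ and $M=H^1(L)$. Let $W=\sum_{\gamma\in\Lambda}n_\gamma z^\gamma$ be the superpotential, so $n_\gamma\in\ZZ$ counts holomorphic discs of Maslov index $2$ with boundary class $\gamma$ through a generic point of $L$. Its Hessian at the trivial local system is the map
\[
b:M\to\Lambda,\qquad b(v)=\sum_\gamma n_\gamma\langle v,\gamma\rangle\gamma .
\]
We need three facts.
\begin{enumerate}[label=(F\arabic*)]
\item We have $n_{g\gamma}=n_\gamma$ for all $g\in\HLM$ \cite[Lemma 2.2]{ASW}.
\item If $\sum n_\gamma\gamma=0$, meaning that the trivial local system is a critical point of $W$, then $HF^*(L,L;\ZZ)$ is a Clifford algebra on $M$ in which $vw+wv=-\langle w,b(v)\rangle$. See \cite[Section 2.2]{ASW}, which follows \cite[Section 3.3]{BC}.
\item In the situation of (F2), for each $g\in\HLM$ there is an invertible $u\in HF^*(L,L;\ZZ)$, homogeneous of some parity $\epsilon$, such that $g^\vee v=(-1)^\epsilon uvu^{-1}$ for all $v\in M$. This is \cite[Lemma 4.1]{ASW}, where a version of the idea is credited to Varolgunes.
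\end{enumerate}

\subsection{Proof of Theorem \ref{thm2}}

Let $G\subset\HLM$ be finite with $\Lambda^G=0$. By (F1) the class $\sum n_\gamma\gamma$ is invariant, hence zero, so (F2) and (F3) apply.

\begin{lemma}\label{lemHessian}
For all $g\in G$ and $\gamma\in\Lambda$ we have $g\gamma-\gamma\in b(M)$. Moreover $b$ is injective.
\end{lemma}
\begin{proof}
Let $N\ge1$, and suppose $v\in M$ pairs to zero modulo $N$ with $b(M)$. Then $v$ anticommutes with $M$ modulo $N$, so $uv\equiv(-1)^\epsilon vu$. Since $M$ is a direct summand of the Clifford algebra, (F3) gives $g^\vee v\equiv v$ modulo $NM$. Thus every homomorphism $\Lambda\to\ZZ/N$ that kills $b(M)$ also kills $g\gamma-\gamma$. As $N$ is arbitrary, the first assertion follows. The elements $g\gamma-\gamma$ span $\Lambda\otimes\QQ$ because $\Lambda^G=0$, so $b$ has full rank.
\end{proof}

Let $\Sigma=\{\gamma:n_\gamma\ne0\}$, a finite $G$-set, and let $\Pi=\ZZ[\Sigma]$. By (F1), $b$ is the composite of the equivariant maps
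\[
\alpha:M\to\Pi,\quad v\mapsto\sum n_\gamma\langle v,\gamma\rangle[\gamma],\qquad\text{and}\qquad\pi:\Pi\to\Lambda,\quad[\gamma]\mapsto\gamma.
\]
Let $\Pi_0$ be the kernel of the projection from $\Pi$ to the trivial lattice $F=\ZZ[\Sigma/G]$. It is spanned by the elements $[g\gamma]-[\gamma]$, so $\pi(\Pi_0)\subset b(M)$ by Lemma \ref{lemHessian}. It contains $\alpha(M)$, since $M$ has no non-zero invariant functional. Hence $\rho=b^{-1}\pi:\Pi_0\to M$ is defined and satisfies $\rho\alpha=\mathrm{id}$.

Set $E=\Pi/\ker\rho$, so that $0\to M\to E\to F\to0$ is exact. The first cohomology of a permutation lattice vanishes, so $\operatorname{Ext}^1_G(F,\Pi)=0$ and $\alpha$ extends to an equivariant map $E\to\Pi$. The composite $E\to\Pi\to E$ is the identity on $M$, so it differs from $\mathrm{id}_E$ by a map factoring through $F$. Therefore $\mathrm{id}_E$ factors through the permutation lattice $\Pi\oplus F$, and $E$ is invertible.\qed

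\section{General considerations}\label{secGeneral}

From now on all groups are finite. We write $\chi_V$ for the character of $V$, and $[V,H]$ for the sum of the non-trivial irreducible $H$-submodules of $V$. \emph{Constituents} are taken over a splitting field.

Admissibility is preserved by restricting to subgroups and by discarding trivial summands. If $V$ is admissible and $H\le G$ then $V^H$ is admissible for $N_G(H)/H$, because the $H$-fixed part of a permutation lattice has a basis of orbit sums.

\subsection{Local structure}

Fix a prime $p$, and let $\OO$ be the ring of integers in a sufficiently large finite extension of $\QQ_p$. A \emph{$p$-permutation lattice} is a direct summand $Y$ of a permutation $\OO G$-lattice. We recall some standard facts from \cite{Broue} and \cite[\S27]{Thevenaz}.
\begin{enumerate}[label=(P\arabic*)]
\item For any $p$-subgroup $Q$ we have $Y|_Q\cong\bigoplus_i\OO[Q/R_i]$. We call these summands the \emph{$Q$-orbits} of $Y$; their number is the rank of $Y^Q$. By Krull--Schmidt, the multiset of $Q$-conjugacy classes of the $R_i$ is determined by $Y$, so is invariant under $N_G(Q)$.
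\item If $Y$ is indecomposable then it is a summand of a transitive permutation lattice, so $Y^G$ has rank at most $1$.
\item The Brauer quotient $Y(Q)$ is a module for $N_G(Q)/Q$ over the residue field, whose dimension is the number of $Q$-orbits of length $1$. Suppose $Y$ is indecomposable, $P$ is a Sylow $p$-subgroup, and $Y(P)\neq0$. Then $Y(P)$ is simple and determines $Y$, and $Y$ is a summand of the lattice induced from the lift of $Y(P)$.
\end{enumerate}

\begin{lemma}\label{lemModel}
Let $V$ be admissible with $V^G=0$, and let $c$ be its number of irreducible constituents, counted with multiplicity. For each $p$ there is a $p$-permutation lattice $Y$, without trivial summands, whose character is $\chi_V+j\cdot1$ for some $0\le j\le c$. Consequently $\chi_V(g)\ge-c$ for every $g$ of prime power order.
\end{lemma}
\begin{proof}
Let $Y$ be the sum of the non-trivial indecomposable summands of $E\otimes\OO$. There are at most $c$ of them, and each has at most one trivial constituent by (P2). By (P1), the character of $Y$ is non-negative on $p$-elements.
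\end{proof}

We call $Y$ a \emph{$p$-model} of $V$.

\subsection{Simple normal subgroups}

The next lemma uses a form of Thompson's $A\times B$ argument.

\begin{lemma}\label{lemFrattini}
Let $S$ be a non-abelian simple normal subgroup of $H$, let $C=C_H(S)$, and let $V$ be an admissible $\QQ H$-module with $[V,S]\ne0$. If $R$ is a Sylow subgroup of a normal subgroup of $H$ contained in $C$, then
\[
r(H/C)\le\dim[V,S]^R.
\]
In particular $r(H/C)\le\dim[V,S]$, with equality only if $C$ acts trivially on $[V,S]$.
\end{lemma}
\begin{proof}
Say $R$ is a $p$-group, and put $H'=N_H(R)$. Then $S\le H'$, and $H=CH'$ by the Frattini argument, so $H'/C_{H'}(S)\cong H/C$. The $H'$-module $V^R$ is admissible, and $[V^R,S]=[V,S]^R$. This space is non-zero. Indeed, take $1\ne x\in S$ of order prime to $p$. Then $(x-1)(E\otimes\OO)$ is a non-zero $R$-stable direct summand of $E\otimes\OO$, so by (P1) it has non-zero $R$-fixed vectors.

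It therefore suffices to prove $r(H/C)\le\dim[V,S]$ for all $H$ and $V$, which we do by induction on the right-hand side. If $C$ acts trivially on $[V,S]$ then this is a faithful $H/C$-module. Otherwise some Sylow subgroup $R$ of $C$ acts non-trivially on it, and passing to $(H',V^R)$ strictly lowers the dimension. This also proves the statement about equality.
\end{proof}

\begin{lemma}\label{lemHalf}
If $S$ is non-abelian simple, $P$ is a Sylow $2$-subgroup, and $V$ is a non-trivial irreducible $\CC S$-module, then $\dim V^P<\frac12\dim V$.
\end{lemma}
\begin{proof}
By a theorem of Guralnick \cite{Guralnick}, $S=\langle P,t\rangle$ for some involution $t$, so $V^P\cap V^t=0$. Since $t$ is conjugate into $P$ we have $\dim V^t\ge\dim V^P$. If the lemma fails then both dimensions equal $\frac12\dim V$. Every conjugate of $t$ in $P$ then acts as $1$ on $V^P$ and as $-1$ on $[V,P]$, so $P$ contains just one such conjugate. This contradicts Glauberman's $Z^*$ theorem \cite{Glauberman}.
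\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Suppose $G$ is almost simple with socle $S$. We call a $\QQ G$-module $V$ \emph{standard} if there is a $G$-set $\Omega$, on which $S$ acts $2$-transitively, such that $V\oplus\QQ\cong\QQ[\Omega]$ as $S$-modules. Sections \ref{secFurther}--\ref{secSporadic} are devoted to the following.

\begin{proposition}\label{propAS}
Every minimal admissible module of an almost simple group is standard.
\end{proposition}

Assuming this, we prove Theorem \ref{thm3} in three steps.

\emph{Step 1: reduction to irreducible $V$.} Let $N_j$ be the kernel of $G$ on $V_j$. If $V_i^{N_j}\ne0$ for some $i\ne j$ then $N_j\le N_i$, and $V_i$ could be omitted without losing faithfulness. So $V^{N_j}=V_j$, and $V_j$ is admissible for $G/N_j$. It is also minimal for $G/N_j$, since otherwise we could replace it in $V$ by something smaller.

We may thus assume that $V$ is irreducible and $G\neq1$. Then $V^N=0$ for every normal subgroup $N\ne1$. The constituents of $V$ are Galois conjugate, so they are all faithful.

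\emph{Step 2: $G$ has a non-trivial abelian normal $p$-subgroup $N$.} Let $Y$ be an indecomposable summand of a $p$-model. It is faithful, and $Y^N=Y^G$ has rank at most $1$. So $Y$ is a single $N$-orbit, necessarily regular, and $\dim V\ge|N|-1$.

The centraliser $C_G(N)$ acts on $Y\cong\OO N$ by units of $\OO N$. These have augmentation $1$, since $Y^N$ is a trivial module, and such units form a pro-$p$ group. Hence $C_G(N)$ lies in a Sylow $p$-subgroup $P$ of $G$. Now $P$ permutes a basis of $Y$ faithfully, with $N$ acting regularly. A regular abelian group is its own centraliser, so $C_G(N)=N$. A point stabiliser is a complement to $N$ in $P$, so by Gasch\"utz's theorem $N$ has a complement in $G$. Then $G$ acts faithfully on the $|N|$ cosets of this complement, as required.

\emph{Step 3: there is no such $N$.} The socle of $G$ is then a product $T_1\times\dots\times T_k$ of non-abelian simple groups. Put $G_i=N_G(T_i)/C_G(T_i)$. For one $T_i$ in each conjugacy class, induce a minimal $G_i$-module from $N_G(T_i)$ to $G$. The sum of these modules is faithful on the socle, hence on $G$, so $\dim V\le\sum_{i=1}^k r(G_i)$.

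The constituents of $V$ as a module for the socle are conjugate under $G$ and Galois automorphisms. Each is therefore a tensor product with the same number $s\ge1$ of non-trivial factors, and $\sum_i\dim[V,T_i]=s\dim V$. Apply Lemmas \ref{lemFrattini} and \ref{lemHalf} with a Sylow $2$-subgroup $R_i$ of $\prod_{j\ne i}T_j$ to get
\[
\dim V\le\sum_i r(G_i)\le\sum_i\dim[V,T_i]^{R_i}\le s2^{1-s}\dim V,
\]
where the last inequality is strict if $s>1$. So $s=1$ and equality holds throughout.

It follows that $V=\bigoplus_i[V,T_i]$, with $G$ permuting the summands transitively. By the equality case of Lemma \ref{lemFrattini} we have $[V,T_i]=V^{C_G(T_i)}$, and this is a minimal admissible $G_i$-module. It is standard by Proposition \ref{propAS}, hence absolutely irreducible for $T_i$. The $k$ summands are pairwise non-isomorphic for the socle, so $V$ is absolutely irreducible.

Fein--Kantor--Schacher \cite{FKS} proved that a transitive group of degree greater than $1$ has a fixed-point-free element of prime power order. So some $g_1\in T_1$ of prime power order has trace $-1$ on $[V,T_1]$. Choosing conjugates $g_i\in T_i$ of $g_1$, we get $\chi_V(g_1\cdots g_k)=-k$, and Lemma \ref{lemModel} forces $k=1$. Thus $G$ is almost simple and $V$ is standard, so $G$ acts faithfully on $\dim V+1$ points.\qed

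\section{Further constraints}\label{secFurther}

For the rest of the paper $G$ is almost simple with socle $S$, and $V$ is a minimal admissible $\QQ G$-module. Any module on which $S$ acts non-trivially is faithful, so $V$ is irreducible and $\dim V=r(G)$. The constituents of $V|_S$ form one orbit under $G$ and Galois automorphisms. Let $c$ be their number, counted with multiplicity.

In each case we bound $r(G)$ from above, and then show that a non-standard admissible module cannot be so small.

\subsection{Upper bounds}

Induction gives $r(G)\le|G:H|\,r(H)$ for $S\le H\le G$. We also use the Brauer--Speiser theorem, that a rational-valued irreducible character has Schur index at most $2$, and the following.

\begin{lemma}\label{lemUpper}
Let $\chi\ne1$ be a rational-valued $G$-invariant irreducible character of $S$. Then $r(G)\le\chi(1)$ if either:
\begin{enumerate}
\item $\chi$ occurs exactly once in the restriction of some $\QQ G$-module; or
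\item $\chi(1)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the $\chi$-isotypic component. In (b), the Schur index divides $\chi(1)$, so $\chi$ is afforded by a rational module. This carries an invariant quadratic form, unique up to scale. Each $g\in G$ gives an intertwining similitude, and in odd dimension this has a unique rational multiple in the special orthogonal group. These multiples extend the representation to $G$.
\end{proof}

\subsection{Character values}

\begin{lemma}\label{lemObs}
\leavevmode
\begin{enumerate}
\item If $g\in S$ has prime power order, then the average of $\chi(g)$ over the constituents $\chi$ of $V|_S$ is at least $-1$.
\item Let $P$ be a Sylow $p$-subgroup of $S$. If $c=1$, $\dim V^P=1$ and $p\mid\dim V$, then $\dim V$ is a power of $p$.
\item Let $\tau$ be the character of an absolutely irreducible $\QQ S$-module. Let $\ell$ be a prime dividing $|S|$ but not $|G:S|$, with $\tau(g)=-1$ for all $\ell$-elements $g\neq1$. Then $\chi_V|_S\ne2\tau$.
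\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma \ref{lemModel} for $V|_S$. In (b), a $p$-model has rank $\dim V+j$ and has $1+j$ orbits under $P$, where $j\le1$. If $j=1$ then the rank is prime to $p$, so one of the two orbits has length $1$. Either way, there is an orbit of length $\dim V$.

For (c), suppose $\chi_V|_S=2\tau$. An $\ell$-model of $V$ must have $j\ge2$. By (P2) it is a sum of two indecomposable lattices with characters $1+\tau_1$ and $1+\tau_2$, where each $\tau_i$ extends $\tau$. These characters vanish on non-trivial $\ell$-elements, so both lattices are projective. Both are then the projective cover of the trivial module, and $\tau_1=\tau_2$. So the division algebra $\End_G(V)$ has dimension $4$ and equals $\End_S(V)\cong M_2(\QQ)$, which is absurd.
\end{proof}

If $Z\le S$ is a $p$-subgroup of order $q>1$, then summing the inequality in (a) over $Z\setminus\{1\}$ gives
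\begin{equation}\label{eqRoot}
\dim V\ge\frac{q}{q-1}\dim[V,Z]-c.
\end{equation}

\subsection{Extraspecial subgroups}\label{sscExtra}

Let $Q\le S$ be a $p$-subgroup and $\psi$ a linear character of $Z(Q)$. Assume that $Q/\ker\psi$ is extraspecial with centre $Z(Q)/\ker\psi$. Put $\bar Q=Q/Z(Q)$ and $|\bar Q|=h^2$, and write $\bar R$ for the image in $\bar Q$ of a subgroup $R\le Q$.

There is a unique irreducible character $\theta_\psi$ of $Q$ lying over $\psi$. It has degree $h$ and vanishes outside $Z(Q)$. Hence its multiplicity in $\OO[Q/R]$ is
\begin{equation}\label{eqMult}
h/|\bar R|\quad\text{if }R\cap Z(Q)\le\ker\psi,\qquad\text{and $0$ otherwise.}
\end{equation}
Let $y_\psi$ be its multiplicity in $V$.

\begin{lemma}\label{lemExtra}
Suppose $y_\psi>0$, and let $K\le N_G(Q)$ fix $\psi$. Then either $y_\psi\ge h$, or some subgroup $\bar R\le\bar Q$ with $1<|\bar R|\le h$ has at most $y_\psi$ conjugates under $K$. In particular:
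\begin{enumerate}
\item If $K$ acts irreducibly on the $\FF_p$-vector space $\bar Q$, then $y_\psi\ge2$.
\item If all $K$-orbits on $\bar Q\setminus\{1\}$ have length at least $e$, then $y_\psi\ge\min(h,e/(h-1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $Q$-orbit $\OO[Q/R]$ of a $p$-model that contains $\theta_\psi$. By \eqref{eqMult} we have $|\bar R|\le h$, and $y_\psi\ge h$ if $\bar R=1$. By (P1), every $K$-conjugate of $\bar R$ also arises from an orbit containing $\theta_\psi$. The group $\bar Q$ is abelian, so distinct conjugates arise from distinct orbits. This proves the main assertion, and (a) follows. For (b), note that the conjugates of $\bar R\neq1$ cover a $K$-orbit on $\bar Q\setminus\{1\}$.
\end{proof}

\section{Groups of Lie type}\label{secLie}

Let $S$ be of Lie type over $\FF_q$, where $q=p^f$. Let $B$ be a Borel subgroup, with unipotent radical $U$. Groups isomorphic to alternating groups, and the Tits group, are left to Section \ref{secSporadic}. We regard $\PSL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(7)$, $\PSU_3(3)$ and $\PSL_2(8)$. Degrees of unipotent characters are taken from \cite[\S\S13.8--13.9]{Carter}.

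\subsection{Rank one}

Here $S$ is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, with character tables in \cite{Bonnafe,SF,Suzuki,Ward}. The group $G$ acts on the $|U|+1$ Borel subgroups, so $\dim V\le|U|$. If $V|_S$ is the Steinberg module then $V$ is standard, so assume it is not.

Suppose first that $V^U\ne0$. Then the constituents of $V|_S$ are proper constituents of modules $\Ind_B^S\lambda$, for linear characters $\lambda\ne1$. There are three possibilities for their degree.
\begin{itemize}
\item The degree is $(q+1)/2$ and $S=\PSL_2(q)$. Then $c=1$, and rationality forces $q$ to be a square, so $q\ge25$. The character takes the value $(1-\sqrt q)/2\le-2$ on a unipotent element, contradicting Lemma \ref{lemObs}(a).
\item The degree is $q^2-q+1$ and $S$ is $\PSU_3(q)$ or ${}^2G_2(q)$. These characters take the value $1-q\le-2$ on $Z(U)\setminus\{1\}$, giving the same contradiction.
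\item The degree is $q(q^2-q+1)$, for the same groups. Then $c=1$ and $\dim V^U=1$, contradicting Lemma \ref{lemObs}(b).
\end{itemize}

Now suppose $V^U=0$, and let $Y$ be an indecomposable summand of a $p$-model of $V|_S$. Then $Y^U=Y^S$, so $Y$ contains the trivial character and is a single $U$-orbit $\OO[U/R]$. The class of $R$ is $B$-invariant by (P1), so $R$ covers or avoids each chief factor of $B$ in $U$. It avoids $Z(U)$ because $Y$ is faithful, and avoids $U/\Phi(U)$ because $R\ne U$.

These are the only chief factors except in ${}^2G_2(q)$, which has one more, of order $q$. If $R$ covered that factor then $Y$ would have rank $q^2$, whereas all cuspidal characters of ${}^2G_2(q)$ have degree greater than $q^2$. So $R=1$, and $Y$ is the projective cover of the trivial module and has rank $|U|$.

By Malle--Weigel \cite{MW}, among our groups this happens only for $S=\PSL_2(p)$, where $p\ge7$. The Brauer tree of this group shows that the character of $Y$ is $1+\chi$ with $\chi$ irreducible and cuspidal of degree $p-1$. Since $\dim V\le p$, we have $\chi_V|_S=\chi$.

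The group $G$ is $S$ or $\operatorname{PGL}_2(p)$, and its non-split torus is cyclic of order $(p+1)/2$ or $p+1$ respectively. On non-trivial elements of this torus we have $\chi_V=-\theta-\theta^{-1}$ for a linear character $\theta$. Lemma \ref{lemModel} forces $\theta$ to be faithful, and then rationality forces the torus to have order at most $6$. So $G=S$ and $p$ is $7$ or $11$. These groups act $2$-transitively on $p$ points with character $1+\chi$, so $V$ is standard.

\subsection{Linear groups}

Let $S=\PSL_d(q)$ with $d\ge3$. Write the permutation character on projective points as $1+\tau$, and put $D=\tau(1)=(q^d-q)/(q-1)$. Then $r(G)\le D$ if $G\le\PGaL_d(q)$, and $r(G)\le2D$ in general.

In fact $r(G)\le D$ whenever $q^{d-2}$ is a square. Indeed, consider the sum-zero functions on points and on hyperplanes. On the direct sum of these two spaces, the incidence operator commutes with $\Aut(S)$ and squares to $q^{d-2}$, so it has a rational eigenspace of dimension $D$.

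We use the following facts about small characters (\cite[Theorem 3.1]{TZ}; see also \cite{GT,SF}).
\begin{itemize}
\item The only non-trivial irreducible character of degree at most $D$ is $\tau$, apart from two of degree $26$ when $S=\PSL_4(3)$.
\item If $d$ is odd and $q$ is not a square, then the other non-trivial ones of degree at most $2D$ are induced from linear characters of a point stabiliser. The only exceptions are four characters of degree $16$ of $\PSL_3(3)$. These are Galois conjugate, so cannot occur in $V$.
\end{itemize}

Suppose $S=\PSL_4(3)$ and $\dim V=26$. Let $A\cong M_2(\FF_3)$ be the unipotent radical of the stabiliser of a projective line. Its non-trivial characters form three orbits under the normaliser, of sizes $32$, $24$ and $24$, on which the determinant is $0$, $1$ and $-1$. So $V|_A$ consists of an orbit of size $24$ and two trivial characters, and a $3$-model has at most three $A$-orbits. The characters in each $A$-orbit form a group. This group has order at most $3$, since an anisotropic binary form over $\FF_3$ takes both non-zero values. So twelve $A$-orbits are needed, a contradiction.

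It follows that $V$ is standard if $G\le\PGaL_d(q)$. Suppose instead that $G\not\le\PGaL_d(q)$. There are two cases.

In the first, $c=1$, and $V|_U$ agrees up to trivial summands with the permutation module on points. Let $Q=A_1A_2$ be the unipotent radical of the stabiliser of an incident point and hyperplane, where $A_1$ and $A_2$ are the unipotent radicals of their individual stabilisers. Section \ref{sscExtra} applies with $h=q^{d-2}$. From the action on points we see that $y_\psi=1$ for all $\psi\neq1$, and that each linear character of $Q$ in $V$ is trivial on $A_1$ or on $A_2$.

Fix $\psi\neq1$, and let $\OO[Q/R]$ be the unique orbit containing $\theta_\psi$ in a $p$-model of $V$. Then $|\bar R|=h$, and every character of $\bar Q/\bar R$ occurs in this orbit. A group cannot be the union of two proper subgroups, so $\bar R$ is $\bar A_1$ or $\bar A_2$. But $N_G(Q)$ contains an element swapping these, and after multiplying by a diagonal element we may assume it fixes $\psi$. By (P1) this contradicts uniqueness of the orbit.

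In the second case, $\chi_V|_S=2\tau$, with $d$ and $f$ odd. By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $df$. Then $\ell>df$, and $\ell$ divides $|S|$ but not $|\operatorname{Out}(S)|$. Non-trivial $\ell$-elements fix no projective point, so Lemma \ref{lemObs}(c) gives a contradiction.

\subsection{The generic case}

Let $S$ have rank at least $2$ and not be a linear group. Exclude for now $\Sp_{2m}(2^f)$, $F_4(2^f)$, $G_2(3^f)$ and ${}^2F_4(q)$. We show that no minimal module is admissible.

Let $Z$ be a long root subgroup, of order $q$, and let $Q$ be the unipotent radical of its normaliser. Then $Z(Q)=Z$ and $|Q|=q^{2a+1}$ for some $a$, and Section \ref{sscExtra} applies with $h=q^a$ to every non-trivial character $\psi$ of $Z$ (see \cite[\S4]{CKS} and \cite{LS}). Let $K$ be the subgroup generated by the root subgroups of a Levi complement. It centralises $Z$.

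Unless $S$ is symplectic, a maximal torus permutes the non-trivial $\psi$ transitively, so $y=y_\psi$ is independent of $\psi$. Each constituent of $V|_S$ contributes to $y$, so $c\le y$. Since $\dim[V,Z]=(q-1)q^ay$, inequality \eqref{eqRoot} gives
\begin{equation}\label{eqy}
\dim V\ge y(q^{a+1}-1).
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
$S$ & $a$ & Upper bound for $r(G)$\\
\midrule
$\PSU_d(q)$, $d\ge4$ even & $d-2$ & $(q^d+q)/(q+1)$\\
${}^3D_4(q)$ & $4$ & $q(q^4-q^2+1)$\\
${}^2E_6(q)$ & $10$ & $q(q^4+1)(q^6-q^3+1)$\\
\midrule
$\mathrm{P}\Omega^\pm_{2m}(q)$, $m\ge4$ & $2m-4$ & $q(q^m\mp1)(q^{m-2}\pm1)/(q^2-1)$\\
$E_6(q)$, $E_7(q)$, $E_8(q)$ & $10$, $16$, $28$ & $\sum q^e$, over the exponents $e$ of the Weyl group\\
$\Omega_{2m+1}(q)$, $m\ge3$, $q$ odd & $2m-3$ & $(q^{2m}-1)/(q^2-1)$\\
$F_4(q)$, $q$ odd & $7$ & $q^8+q^4+1$\\
\bottomrule
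\end{tabular}
\medskip
\caption{Bounds in the generic case.\label{tabLie}}
\end{table}

Consider Table \ref{tabLie}. In the first five rows the bound is the degree of a unipotent character in the principal series. The corresponding Weyl group character is linear, or a reflection character, or lifted from $S_3$. So the unipotent character occurs once in the permutation character on some $G$-stable class of parabolic subgroups, and Lemma \ref{lemUpper}(a) applies.

For $\Omega_{2m+1}(q)$, take the functions $\phi$ on non-zero singular vectors with $\phi(tv)=\lambda(t)\phi(v)$, where $\lambda$ is the quadratic character of $\FF_q^\times$. They form a rational module for $\Aut(S)$. It has two $S$-constituents, whose degrees are the stated bound and $q$ times it, so Lemma \ref{lemUpper}(a) applies again. The group $F_4(q)$ has a unique character of the stated degree \cite{Lubeck}, and Lemma \ref{lemUpper}(b) applies.

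In the first three rows the bound is less than $q^{a+1}-1$, contradicting \eqref{eqy}. In the other rows it is less than $2(q^{a+1}-1)$, so it suffices to show that $y\ge2$. For orthogonal groups, $\bar Q$ is the tensor product of the natural modules of $\SL_2(q)$ and of the orthogonal factor of $K$. For $E_6$, $E_7$, $E_8$ and $F_4$, the group $K$ has type $A_5$, $D_6$, $E_7$ and $C_3$, and $\bar Q$ has dimension $20$, $32$, $56$ and $14$. Each of these $\FF_q$-modules is absolutely irreducible with restricted highest weight \cite{ABS}, so is not defined over a proper subfield. It is therefore irreducible over $\FF_p$, and Lemma \ref{lemExtra}(a) gives $y\ge2$.

Three families remain.

\emph{$\PSU_d(q)$ with $d\ge5$ odd.} Here $a=d-2$ and $K=\SU_a(q)$. Its orbits on the non-zero vectors of $\bar Q=\FF_{q^2}^a$ have length at least $(q^a+1)(q^{a-1}-1)$, so $y\ge q^{a-1}\ge q^2$ by Lemma \ref{lemExtra}(b). The group $\operatorname{PGU}_d(q)$ has index $2f$ in $\Aut(S)$, and has a rational-valued unipotent character of degree $(q^d-q)/(q+1)$. So $r(G)<4f(q^{a+1}-1)$. As $4f\le q^2$, this contradicts \eqref{eqy}.

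\emph{$\operatorname{PSp}_{2m}(q)$ with $m\ge2$ and $q$ odd.} For every $q$, the symplectic group has a unipotent character of degree
\begin{equation}\label{eqdelta}
\delta=\frac{q(q^m+1)(q^{m-1}+1)}{2(q+1)},
\end{equation}
which occurs once in $\Ind_B^S1$. Thus $r(G)\le\delta$ whenever $G$ involves no graph automorphism.

For odd $q$ we have $a=m-1$, and $K=\Sp_{2a}(q)$ is transitive on $\bar Q\setminus\{1\}$. The torus has two equal orbits on the non-trivial $\psi$, so at least $(q-1)/2$ of the $y_\psi$ are non-zero. Each of these is at least $q^a$ by Lemma \ref{lemExtra}(b). An orbit containing $\theta_\psi$ has $\bar R\ne\bar Q$, so also contains a non-trivial character of $\bar Q$. By transitivity, all $q^{2a}-1$ such characters occur in $V$. Hence
\[
\dim V\ge\tfrac12(q-1)q^{2a}+q^{2a}-1>\delta,
\]
where the last inequality rearranges to $2q^{2a+1}+q^{2a}>q^{a+2}+q^{a+1}+3q+2$. This is a contradiction.

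\emph{$G_2(q)$ with $p\ne3$ and $q\ge4$.} Here $a=2$ and $K=\SL_2(q)$. The group $S$ has a unique irreducible character of degree $q^3\pm1$, where $q\equiv\pm1\pmod3$ \cite{Lubeck}, so $r(G)\le2f(q^3+1)$. The module $\bar Q$ has highest weight $3$, and is irreducible over $\FF_p$ for $q\ge5$. Proper subgroups of $K$ then have index at least $q$, so $y\ge q$ by Lemma \ref{lemExtra}. Since $q(q^3-1)>2f(q^3+1)$, this contradicts \eqref{eqy}.

For $q=4$, Lemma \ref{lemUpper}(b) gives $r(G)\le65$. So $y=c=1$, and a $2$-model has rank at most $66$. Each of the three characters $\theta_\psi$ lies in a unique $Q$-orbit, which has $|\bar R|=16$ and length at least $32$. Two of them must therefore share an orbit. For that orbit $R\cap Z=1$, so by \eqref{eqMult} it contains all three. Then $\bar R$ is invariant under the whole Levi complement $\GL_2(4)$, which is impossible as this group is irreducible on $\bar Q$ over $\FF_2$.

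\subsection{Small characteristic}

We now treat the excluded families, with $Z$ and $Q$ as before. Again no minimal module is admissible.

\emph{$\Sp_{2m}(q)$ with $q$ even and $m\ge3$.} The group $Q$ is elementary abelian, and the torus is transitive on the non-trivial characters of $Z$. The characters of $Q$ over any one of these form two $\Sp_{2m-2}(q)$-orbits, of lengths $\frac12q^{m-1}(q^{m-1}\pm1)$ \cite{LS}. So each constituent of $V|_S$ contributes at least $\frac12(q-1)q^{m-1}(q^{m-1}-1)$ to $\dim[V,Z]$, and \eqref{eqRoot} gives
\[
\dim V\ge\tfrac12q^m(q^{m-1}-1)-1.
\]
This exceeds \eqref{eqdelta} unless $S=\Sp_6(2)$. In that case it equals $11$, whereas $r(G)=7$.

\emph{$\Sp_4(q)$ with $q\ge4$ even.} Here $r(G)\le2\delta=q(q^2+1)$. By \cite{Enomoto}, the non-trivial characters within this bound are of two kinds. There are four unipotent characters, of degrees $\frac12q(q\pm1)^2$ and $\frac12q(q^2+1)$ (twice). Each takes the value $-q/2$ on a class of elements of order $4$, and the class is the same for the two of equal degree. There are also characters of degree $(q-1)(q^2+1)$, for which necessarily $c=1$. Each takes the value $-(q^2-q+1)$ on a class of involutions. Both kinds contradict Lemma \ref{lemObs}(a).

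\emph{$F_4(q)$ with $q$ even.} The unipotent character $\phi'_{2,4}$ has degree $\frac12q(q^4+1)(q^6+1)$. Applying Lemma \ref{lemUpper}(a) to a subgroup of index at most $2$ gives
\[
r(G)\le q(q^4+1)(q^6+1)=q^{11}+q^7+q^5+q.
\]
Now $Z(Q)$ has order $q^7$ and $\bar Q$ is the $8$-dimensional spin module of $\Sp_6(q)$. Section \ref{sscExtra} applies, with $h=q^4$, to the characters $\psi$ of $Z(Q)$ that are non-trivial on $Z$. These form two orbits, of lengths $\frac12(q-1)q^3(q^3\pm1)$, with stabilisers $\mathrm{O}_6^\pm(q)$ in $\Sp_6(q)$ (see \cite[\S4]{CKS} and \cite{LS}). In particular, each constituent of $V|_S$ has degree at least $q^8$, so $c<2q^3$.

The group $\mathrm{O}_6^+(q)$ is irreducible on $\bar Q$, since it swaps the natural module of $\SL_4(q)$ with its dual. So if the first orbit occurs then $y_\psi\ge2$ on it. The subgroup $\SU_4(q)$ of $\mathrm{O}_6^-(q)$ acts on $\bar Q$ as on its natural module. So if the second orbit occurs then $y_\psi\ge q^3$ on it, by Lemma \ref{lemExtra}(b). In both cases \eqref{eqRoot} gives $\dim V>q^{11}+q^8-2q^3$, which exceeds the upper bound.

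\emph{$G_2(q)$ with $p=3$.} For $q=3$, the rational-valued character of degree $14$ gives $r(G)\le56$. It is the only non-trivial character within this bound, and takes the value $-2$ on involutions \cite{Atlas}, contradicting Lemma \ref{lemObs}(a).

For $q\ge9$ the smallest non-trivial character has degree $q^4+q^2+1$ and is unique \cite{Lubeck}. By Lemma \ref{lemUpper}(b) it is the character of $V|_S$. A $3$-model $Y$ of $V|_S$ is indecomposable of rank prime to $3$, so by (P3) $Y(U)$ is a linear character $\lambda$ of $B$. Hence the rank is $1$ modulo $3$, so equals $q^4+q^2+1$, and $Y$ is a summand of $\Ind_B^S\lambda$.

By the Bruhat decomposition, the $U$-orbits of $Y$ have lengths that are powers of $q$, each occurring at most twice. Expanding the rank in base $q$ shows that there is one of length $1$ and none of length $q$. The unipotent radical $U'$ of either minimal parabolic has index $q$ in $U$, so $Y(U')$ is one-dimensional. Thus $\lambda$ extends to both minimal parabolics, so is trivial on both simple coroots. Then $\lambda=1$, and $Y$ is trivial by (P3), a contradiction.

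\emph{${}^2F_4(q)$ with $q\ge8$.} There is a unipotent character of degree $q(q^2-q+1)(q^4-q^2+1)$ occurring once in $\Ind_B^S1$, so $r(G)$ is at most this degree. Its $U$-fixed space is one-dimensional, so Lemma \ref{lemObs}(b) excludes it.

The only smaller non-trivial characters are two lying in the Harish-Chandra series of the cuspidal unipotent characters of the Levi subgroup of type ${}^2B_2$ \cite{Lubeck,Himstedt}. If these occur in $V$, take fixed vectors under the corresponding unipotent radical. This gives a non-zero admissible module for ${}^2B_2(q)$ whose constituents are cuspidal unipotent. They take the value $-\sqrt{q/2}\le-2$ on involutions \cite{Suzuki}, contradicting Lemma \ref{lemModel}.

\section{Alternating and sporadic groups}\label{secSporadic}

Character values, permutation characters and subgroups in this section are taken from \cite{Atlas}; for Sylow normalisers see also \cite[\S5.3]{GLS}.

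\subsection{Alternating and Mathieu groups}

If $S=A_m$ and $G\le S_m$ then $r(G)\le m-1$. The only non-trivial irreducible $\QQ S$-modules within this bound come from actions on $m$ points, so $V$ is standard. Otherwise $m=6$, and $G$ swaps the two $5$-dimensional modules and acts on $10$ points. Then $V|_S$ is the $9$-dimensional module, and again $V$ is standard.

If $G$ is $M_m$ or $M_{22}.2$, the natural action likewise gives the smallest rational module of $S$, and $V$ is standard. If $G=M_{12}.2$ then $r(G)\le22$, so $V|_S$ is the sum of the two $11$-dimensional modules, which $G$ swaps. Then $V$ is absolutely irreducible and has trace $-2$ on an involution, contradicting Lemma \ref{lemModel}.

\subsection{Groups excluded by a character value}

Table \ref{tabSporadic} gives an upper bound for $r(G)$. It then lists each degree of a non-trivial irreducible character of $S$ whose Galois orbit fits within the bound. A triple $(d,e,x)$ means that on some class of elements of order $e$, every irreducible character of degree $d$ has real part $x$. In all cases $x<-1$, contradicting Lemma \ref{lemObs}(a).

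\begin{table}[ht]
\small
\begin{tabular}{lrl@{\qquad}lrl}
\toprule
$S$ & Bound & $(d,e,x)$ & $S$ & Bound & $(d,e,x)$\\
\midrule
$J_2$ & 36 & $(14,2,-2)$, $(36,5,-4)$ & $HN$ & 532 & $(133,3,-2)$\\
$J_3$ & 170 & $(85,3,-5)$ & $Th$ & 496 & $(248,2,-8)$\\
$J_4$ & 2666 & $(1333,2,-11)$ & $Fi_{22}$ & 312 & $(78,2,-34)$\\
$HS$ & 22 & $(22,5,-3)$ & $Fi_{24}'$ & 8671 & $(8671,2,-33)$\\
$McL$ & 22 & $(22,3,-5)$ & $\mathbb{B}$ & 4371 & $(4371,2,-493)$\\
$Co_3$ & 23 & $(23,3,-4)$ & $\mathbb{M}$ & 196883 & $(196883,13,-2)$\\
$Co_2$ & 23 & $(23,2,-9)$ & $Ly$ & 9920 & $(2480,2,-16)$\\
$Co_1$ & 276 & $(276,2,-12)$ & $Ru$ & 756 & $(378,2,-6)$, $(406,2,-14)$\\
$He$ & 204 & $(51,7,-\frac32)$ & ${}^2F_4(2)'$ & 78 & $(26,2,-6)$, $(27,2,-5)$, $(78,2,-2)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Seventeen sporadic groups and the Tits group.\label{tabSporadic}}
\end{table}

The bounds arise as follows. For $J_2$, $HS$, $McL$ and ${}^2F_4(2)'$, apply Lemma \ref{lemUpper}(a) to the actions on $100$, $100$ and $275$ points and on the flags of the generalised octagon. For $Co_1$ and $Ru$, take the exterior squares of the Leech lattice and of the $28$-dimensional representation of $2.Ru$ over $\QQ(i)$.

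The group $J_3.2$ has a rational-valued irreducible character of degree $170$. Its restriction to the subgroup $19{:}18$ contains the irreducible rational module of dimension $18$ with multiplicity $9$, so its Schur index is odd and hence $1$.

The other bounds come from a smallest non-trivial character of $S$. If it is rational of odd degree, use Lemma \ref{lemUpper}(b). Otherwise use that its Schur index divides both its degree and $2$ \cite{Feit}, and induce to $G$.

\subsection{The remaining four groups}

\emph{$J_1$.} The action on $266$ points gives $r(G)\le76$. The two characters of degree $56$ are Galois conjugate, so $V$ is absolutely irreducible of dimension $76$, and has trace $-1$ on elements of order $11$. An $11$-model is then the projective cover of the trivial module and has rank $77$. But this cover has rank $121$ \cite{ModAtlas}.

\emph{$Suz$.} By Lemma \ref{lemUpper}(b), $V|_S$ is the smallest non-trivial module, of dimension $143$. A $5$-model $Y$ of $V|_S$ is indecomposable of rank $143$ or $144$. So for a Sylow $5$-subgroup $P$, the dimension of $Y(P)$ is $3$ or $4$ modulo $5$. However $N_S(P)/P\cong4\times S_3$, whose simple modules have dimension at most $2$. This contradicts (P3).

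\emph{$O'N$.} The character $\tau$ of degree $10944$ occurs once in a permutation character of degree $122760$. It is therefore afforded by a rational module, and $r(G)\le21888$. The only other non-trivial characters within this bound are a Galois conjugate pair of degree $13376$, so $\chi_V|_S$ is $\tau$ or $2\tau$. Lemma \ref{lemObs}(c) with $\ell=11$ excludes $2\tau$.

In the other case, a $7$-model of $V|_S$ is indecomposable of rank $3$ or $4$ modulo $7$. A Sylow $7$-subgroup $P$ has $N_S(P)/P\cong D_8\times3$, whose simple modules have dimension at most $2$. Again this contradicts (P3).

\emph{$Fi_{23}$.} The action on $31671$ points shows that $V$ is the smallest non-trivial module, of dimension $782$. Let $A$ be the elementary abelian subgroup of order $2^{11}$ on which $N_S(A)/A\cong M_{23}$ acts irreducibly. It contains $23$, $253$ and $1771$ involutions of the three classes, with traces $78$, $78$ and $14$ on $V$. So $\dim V^A=23$, and a $2$-model has at most $24$ orbits under $A$.

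No orbit is regular, so the stabiliser of a non-trivial orbit is not $M_{23}$-invariant. A proper subgroup of $M_{23}$ has index $23$ or at least $253$. By (P1) there are therefore exactly $23$ non-trivial orbits, all of the same length $2^t$. This gives $23(2^t-1)=\dim[V,A]=759$, so $2^t=34$, which is absurd.

By the classification of finite simple groups, we have now considered every possible socle. This proves Proposition \ref{propAS}, and with it Theorems \ref{thm3} and \ref{thm1}.\qed

\end{document}
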